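\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\de}{\mathrm{d}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}
\title{Dimension and Area of Curlicues for Theta Sums and Weyl Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the plane curves traced by the partial sums of an exponential sum with one random parameter. For the theta sums $\sum\exp(\pi in^2\alpha)$ we prove that the limiting curve has Hausdorff dimension two and zero area, that it doubles the dimension of all subsets of a set of times of full measure, and that its one-point distributions are absolutely continuous. For every integer polynomial $f$ of degree at least two and arbitrary unimodular coefficients $w_n$, we prove that the first $N$ partial sums of $\sum w_n\exp(2\pi i\alpha f(n))$ visit $N^{1-o(1)}$ unit squares, in measure. No limit theorem is needed for this. The main step is to show that a self-similar random curve with stationary increments cannot overlap itself if its law is invariant under uniform twisting. It combines an entropy estimate with a theorem of De Philippis and Rindler on normal currents.
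\end{abstract}

\section{Introduction}

For $\alpha\in(0,1]$, $L\in\R$ and $N\in\N$ put
$$\mathcal S_\alpha(L):=\int_0^L\exp\left(\pi i\lfloor x\rfloor^2\alpha\right)\de x,\qquad \gamma_{\alpha,N}(t):=\frac{\mathcal S_\alpha(tN)}{\sqrt N}.$$
Thus $\gamma_{\alpha,N}$ is the rescaled polygon whose vertices are the partial sums of a theta sum. Such polygons are made of nested spirals and are called \emph{curlicues}, see Berry and Goldberg \cite{BG}.

Let $\alpha$ have the law $\mu_R$ with density $\frac1{\log3}\left(\frac1{3-x}+\frac1{1+x}\right)$. Extending theorems of Jurkat and van Horne \cite{JvH} and Marklof \cite{Ma}, Cellarosi \cite{Ce} proved that $(\gamma_{\alpha,N}(t_j))_{j=1}^k$ has a limiting distribution $\mathrm P^{(k)}_{t_1,\ldots,t_k}$, called a \emph{curlicue measure}. The laws of the curves are tight (see Lemma \ref{compare}), so these measures are the finite-dimensional distributions of a random continuous curve $\gamma:[0,1]\to\C$. We call it the \emph{limiting curlicue}. If an irrational linear term is added to the phase, the limit is another random curve, the \emph{theta process} $\Theta$ of Cellarosi and Marklof \cite{CM}.

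Our aim is to determine how much of the plane these curves fill. The question goes back, for the polygons themselves, to Dekking and Mend\`es France \cite{DMF}. We write $\dim$ for Hausdorff dimension, $|\cdot|$ for Lebesgue measure on $\R$ or $\C$, and $e(x):=\exp(2\pi ix)$.

\begin{theorem}[Main Theorem]\label{main}
Let $X$ be the limiting curlicue or the theta process. Almost surely:
\begin{itemize}
\item[(i)] there is a set $G\subset[0,1]$ with $|G|=1$ such that
$$\dim X(E)=2\dim E\qquad\mbox{for every }E\subset G.$$
In particular, every arc of $X$ has Hausdorff dimension $2$;
\item[(ii)] the set $X([0,1])$ has zero area.
\end{itemize}
\end{theorem}

Our method does not depend on the modular symmetry of theta sums, and it applies to the actual sums in every degree. Given $f\in\Z[x]$ and complex numbers $w_n$ of modulus one, let $R_N(\alpha)$ be the number of squares of the unit grid that contain one of the points
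$$\sum_{n=0}^{M-1}w_n\,e(\alpha f(n)),\qquad 0\le M\le N.$$

\begin{theorem}\label{range}
If $\deg f\geq2$, then for every choice of the $w_n$,
$$\frac{\log R_N(\alpha)}{\log N}\longrightarrow1\qquad\mbox{in Lebesgue measure on }[0,1]\mbox{ as }N\to\infty.$$
For $f(n)=n^2$ and $w_n\equiv1$ one also has $R_N(\alpha)/N\to0$ in measure.
\end{theorem}

The exponent $1$ is the largest possible. The theorem covers the monomial sums $\sum e(\alpha n^d)$, Weyl sums in which one nonlinear coefficient is random and all the others are fixed arbitrarily, and their twists by the Liouville function. It is false for $f(n)=n$ and $w_n\equiv1$, when the partial sums lie on a circle.

The limit theorem of \cite{Ce} is stated for a class of ``nice'' sets, which is defined implicitly. As a consequence of the proof of Theorem \ref{main} we obtain the following result.

\begin{theorem}\label{ac}
For every $t\in(0,1]$ the curlicue measure $\mathrm P^{(1)}_t$ is absolutely continuous with respect to Lebesgue measure on $\C$. Hence $\mu_R\{\alpha:\gamma_{\alpha,N}(t)\in A\}\to\mathrm P^{(1)}_t(A)$ for every Borel set $A$ whose boundary has zero area.
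\end{theorem}

\begin{remark}[Earlier work]
For planar Brownian motion, the statements of Theorem \ref{main} are due to L\'evy, Taylor and Kaufman, see \cite{MP}. The planar random walk visits about $N/\log N$ sites, by Dvoretzky and Erd\H os \cite{DE}. The proofs use independent increments, which $\Theta$ does not have \cite[Theorem 1.4]{CM}. Box dimensions of \emph{graphs} of related quadratic series were found by Chamizo and C\'ordoba \cite{CC} and Rodnianski \cite{Ro}. Those arguments estimate oscillations, whereas for an \emph{image} one must control how often the curve returns to the same place; compare Eceizabarrena \cite{Ec}. Small values and density of the partial sums were studied by Fayad \cite{Fa} and by Chen and Shparlinski \cite{CS}. We know of no earlier lower bound for the dimension of $\gamma$ or $\Theta$ other than the trivial bound $1$.
\end{remark}

\begin{remark}[Method]
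In place of independence we use a symmetry. A small change of $\alpha$ \emph{twists} the curve, turning its pieces by different angles and moving them relative to each other. Suppose that two arcs overlap on a set of times of positive measure. Then several trajectories of this motion pass through a typical point of the overlap, with different velocities. The theorem of De Philippis and Rindler \cite{DR} turns this into absolute continuity of an occupation measure. On the other hand, overlaps cost a definite amount of entropy at each scale, which rules out absolute continuity.

The use of conditional entropy along fibres comes from Ledrappier and Young \cite{LY} and Feng and Hu \cite{FH}. Our covering lemma is a variant of the local entropy averages of Hochman and Shmerkin \cite{HS}. The scaling argument in Section \ref{sec:area} starts as L\'evy's does, and Section \ref{sec:ac} ends with the energy method for Marstrand's projection theorem \cite{Mat}.
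\end{remark}

\begin{remark}[What is not proved]
Theorem \ref{range} holds in measure, and we do not prove it for almost every $\alpha$. We do not obtain the expected order $N/\log N$ for $R_N$, nor a limit law for monomial sums of higher degree. Theorem \ref{ac} concerns only $k=1$.
\end{remark}

In Section \ref{sec:twist} we introduce a class of twist-invariant random curves and show how it arises from exponential sums. In Section \ref{sec:overlap} we prove that these curves have no overlaps. Section \ref{sec:dim} deduces the statements on dimension, Section \ref{sec:area} those on area, and Section \ref{sec:ac} contains the proof of Theorem \ref{ac}.

\section{Twist-Invariant Random Curves}\label{sec:twist}

This section isolates the properties that we shall use. We check them for the theta process and for the small-scale limits of the sums in Theorem \ref{range}.

\subsection{Shifts, zooms and twists}

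Let $\mathcal C$ be the space of continuous $Y:\R\to\C$ with $Y(0)=0$, with the topology of locally uniform convergence. Write $\osc_IY:=\diam Y(I)$. For $\phi\in C^1$ we define $\int_a^b\phi\,\de Y$ by integration by parts, so that
\begin{equation}\label{parts}
\left|\int_a^b\phi\,\de Y-\phi(a)\big(Y(b)-Y(a)\big)\right|\le (b-a)\,\sup_{[a,b]}|\phi'|\ \osc_{[a,b]}Y .
\end{equation}
The \emph{shift}, the \emph{zoom} and the \emph{twist} are the continuous group actions on $\mathcal C$ given by
$$\sigma_aY(t):=Y(a+t)-Y(a),\qquad Z_\delta Y(t):=\delta^{-1/2}Y(\delta t),\qquad T_\lambda Y(t):=\int_0^te(\lambda s)\,\de Y(s).$$
They satisfy
\begin{equation}\label{comm}
Z_\delta T_\lambda=T_{\delta\lambda}Z_\delta,\qquad Z_\delta\sigma_{\delta a}=\sigma_aZ_\delta,\qquad\sigma_aT_\lambda=e(a\lambda)\,T_\lambda\sigma_a .
\end{equation}
A random element $Y$ of $\mathcal C$ is called \emph{admissible} if
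\begin{itemize}
\item[(A1)] its law is invariant under $Z_4$ and under all $\sigma_a$ and $T_\lambda$;
\item[(A2)] $\E(\osc_{[0,1]}Y)^2<\infty$;
\item[(A3)] almost surely, $Y$ is not constant on any interval.
\end{itemize}
By (\ref{comm}), the law is then also invariant under the rotations $Y\mapsto e(\theta)Y$. The next lemma is an instance of Mautner's phenomenon.

\begin{lem}\label{mautner}
Let $Y$ be admissible and let $F$ be a bounded measurable function with $F(Z_4Y)=F(Y)$ almost surely. Then $F(Y)$ is almost surely unchanged by any given shift, twist or rotation.
\end{lem}
\begin{proof}
For $\delta=4^{-n}$, the relations (\ref{comm}) give $\|F\circ T_\lambda-F\|_2=\|F\circ T_{\delta\lambda}-F\|_2$. The right side tends to $0$ as $n\to\infty$, since a continuous measure-preserving flow acts continuously on $L^2$. For shifts take $\delta=4^n$. Rotations are commutators of shifts and twists.
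\end{proof}

We shall verify (A2) and (A3) by means of moments. Write $\Delta_IY$ for the increment of $Y$ over an interval $I$.

\begin{lem}\label{moments}
Let $Y_N$ be random elements of $\mathcal C$. Assume that for every $M$ there is $C$ such that, for all large $N$,
$$\E|\Delta_IY_N|^4\le C|I|^2\qquad\mbox{for all }I\subset[-M,M].$$
Assume also that for fixed intervals $I,J$ with disjoint interiors
$$\E|\Delta_IY_N|^2\to|I|,\qquad\limsup_{N\to\infty}\E|\Delta_IY_N|^2|\Delta_JY_N|^2\le|I||J|.$$
Then the sequence is tight, $\E(\osc_{[-M,M]}Y_N)^4$ is bounded for large $N$, and every limit point satisfies \textup{(A2)} and \textup{(A3)}.
\end{lem}
\begin{proof}
Everything except (A3) follows from Kolmogorov's criterion and Fatou's lemma. Let $Y$ be a limit point and cut an interval $I$ with rational endpoints into $k$ equal parts $I_i$. By uniform integrability and Fatou's lemma, $\sum_i|\Delta_{I_i}Y|^2$ has mean $|I|$ and variance $O(1/k)$. So $Y$ is almost surely not constant on $I$.
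\end{proof}

\subsection{The theta process and the limiting curlicue}\label{sec:theta}

Let $(\alpha,\beta,\theta)$ be uniform in $[0,2]\times[0,1]^2$ and put
$$\Theta_N(t):=\frac1{\sqrt N}\int_0^{tN}e\left(\tfrac12\alpha\lfloor x\rfloor^2+\beta\lfloor x\rfloor+\theta\right)\de x .$$
We use the following facts from \cite{CM}.
\begin{itemize}
\item[(a)] For each fixed irrational $\beta$ and each $\theta$, the restriction of $\Theta_N$ to $[0,1]$ converges in law to the theta process $\Theta$. This process is almost surely H\"older continuous of every order less than $\frac12$ (Theorems 1.3 and 1.4 there).
\item[(b)] For $t>0$ one can write $\Theta(t)=\sqrt t\,F(x\Phi^{2\log t})$. Here $F$ is a measurable function on a finite-volume quotient of the Jacobi group, $x$ is distributed by Haar measure, and $\Phi$ is the geodesic flow (Section 4 there).
\end{itemize}
The stable and unstable subgroups of $\Phi$ generate the Jacobi group, so $\Phi$ is ergodic by the argument of Lemma \ref{mautner}. Hence a function of $\Theta|_{[0,\infty)}$ that is invariant under all zooms is almost surely constant.

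The law of $\Theta_N$ is invariant under $\sigma_{1/N}$, and $Z_\delta\Theta_N=\Theta_{\delta N}$. So (a) implies that $\Theta_N$ converges in $\mathcal C$ to a two-sided process, still denoted by $\Theta$, whose law is invariant under all shifts and zooms. Replacing $\beta$ by $\beta+\lambda/N$ changes $\Theta_N$ into $T_\lambda\Theta_N+O(N^{-1/2})$ on compact sets, which gives invariance under twists. The system $n_1+n_2=n_3+n_4$, $n_1^2+n_2^2=n_3^2+n_4^2$ forces $\{n_1,n_2\}=\{n_3,n_4\}$, so Lemma \ref{moments} applies. Therefore \emph{$\Theta$ is admissible}.

The limiting curlicue does not have stationary increments. We shall reach it through the following comparison.

\begin{lem}\label{compare}
The laws of $\gamma_{\alpha,N}$ are tight in $\mathcal C$. Let $\gamma$ be a limit point, and let $a,b,\theta$ be uniform in $[0,1]$, independent of each other and of $\gamma$. Then the law of $e(\theta)T_b\sigma_a\gamma$ is absolutely continuous with respect to the law of $\Theta$.
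\end{lem}
\begin{proof}
Let $m$ be uniform in $\{0,\ldots,N-1\}$. Up to an error $O(N^{-1/2})$ on compact sets, the curve $e(\theta)T_b\sigma_{m/N}\gamma_{\alpha,N}$ is $\Theta_N$ with the parameters $(\alpha,\ \alpha m+b/N,\ \theta+\alpha m^2/2)$. The joint density of these parameters, the last two taken modulo $1$, is at most a constant times
$$D(\alpha,\beta):=\#\{0\le m<N:\ \beta-\alpha m\in[0,1/N]+\Z\}.$$
Each of the events counted here has probability $1/N$, and they are pairwise independent. So $\iint D^2\le2$. By Cauchy--Schwarz, a set of parameters of measure $p$ has probability $O(\sqrt p)$ under the new distribution.

It follows that the curves $e(\theta)T_b\sigma_{m/N}\gamma_{\alpha,N}$ are tight, and that each limit point has a square-integrable density with respect to the law of $\Theta$. The curve $\gamma_{\alpha,N}$ is a continuous function of such a curve and of the bounded parameters $(m/N,b,\theta)$, so it is tight as well.
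\end{proof}

\subsection{Small-scale limits of Weyl sums}\label{sec:tangent}

Let $f$ and $w_n$ be as in Theorem \ref{range}. After complex conjugation we may assume that the leading coefficient of $f$ is positive. Put $w_n=1$ for $n<0$ and
$$S(L):=\int_0^Lw_{\lfloor x\rfloor}\,e\big(\alpha f(\lfloor x\rfloor)\big)\,\de x .$$
Fix $0<\varepsilon<\frac12$. Let $\mathcal H_N$ be the set of numbers of the form $4^{-l}N/2$, $l\in\N$, that lie in $[N^\varepsilon,N^{1-\varepsilon}]$. Choose $\alpha\in[0,1]$, $t\in[N/2,N]$ and $h\in\mathcal H_N$ uniformly and independently, and set
$$Y_N:=Z_h\sigma_tS .$$

\begin{prop}\label{tangent}
The sequence $Y_N$ satisfies the hypotheses of Lemma \ref{moments}, and each of its limit points is admissible.
\end{prop}
\begin{proof}
For large $N$, the function $f$ is increasing and strictly convex on $[N/8,3N]$, and there $f''\ll f'/N$ and $f'\ll f/N$. We first count the solutions of
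\begin{equation}\label{energy}
f(n_1)-f(n_3)=f(n_4)-f(n_2),\qquad\{n_1,n_2\}\ne\{n_3,n_4\},
\end{equation}
with all $n_i$ in $[N/4,2N]$ and at mutual distances at most $H$, where $H=o(N)$.

Put $k=n_1-n_3$ and $n_4-n_2=k+m$. Then $k\neq0$. Strict convexity gives $m\ne0$, and the mean value theorem gives $|m|\ll H^2/N$. Reducing (\ref{energy}) modulo $k$ shows that $k$ divides the nonzero integer $f(n_2+m)-f(n_2)$. There are $O(H^2)$ pairs $(n_2,m)$. For each of them there are $O_\eta(N^\eta)$ values of $k$, for any $\eta>0$, by the divisor bound. Finally, $n_2,m,k$ determine $n_3$, again by convexity. So there are $O_\eta(H^2N^\eta)$ solutions.

Now fix $M$. An increment of $Y_N$ over $I\subset[-M,M]$ involves the terms in a window of length $H=h|I|$. If $H<1$, the fourth moment bound is trivial. Otherwise, a given solution of (\ref{energy}) lies in the window for a proportion $O(H/N)$ of the values of $t$. These solutions therefore contribute $O(H^3N^{\eta-1})=o(H^2)$ to the unnormalized fourth moment, if $\eta<\varepsilon$. The same count applies to the mixed moment of two increments. The diagonal terms and the orthogonality of the characters then give the hypotheses of Lemma \ref{moments}.

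It remains to check (A1). A shift of $Y_N$ translates $t$ by $O(h)=o(N)$, and $Z_4$ multiplies $h$ by $4$. Both operations change the law of $(t,h)$ by $o(1)$ in total variation.

For twists, fix $\lambda$ and, given $(t,h)$, replace $\alpha$ by $\alpha+\xi$ modulo $1$, where
$$\xi:=\frac1{f(t)}\left\lfloor\frac{\lambda f(t)}{hf'(t)}\right\rfloor .$$
This preserves the law of $\alpha$. Since $\xi f(t)\in\Z$, it multiplies the $n$-th term by $e(\phi((n-t)/h))$, where $\phi(s)=\xi\,(f(t+hs)-f(t))$. On compact sets $\phi(s)-\lambda s=O(h/N)$ in the $C^1$ norm. Integration by parts shows that the new curve differs from $T_\lambda Y_N$ by $o(1)$ in probability.
\end{proof}

\section{Absence of Overlaps}\label{sec:overlap}

Throughout this section $Y$ is admissible. We prove the following theorem and then deduce a bound for the number of small pieces of $Y$ that meet near a typical point.

\begin{theorem}\label{inj}
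Almost surely, $Y$ is injective on a subset of $[0,1]$ of full measure.
\end{theorem}

\subsection{Entropy of the fibres}

For $j\ge0$ define
$$Y_j(t):=\int_0^ts^j\,\de Y(s),\qquad L_j(t):=(Y_0(t),\ldots,Y_j(t))\in\C^{j+1}.$$
Thus $Y_0=Y$. These curves are the successive velocities under twisting:
\begin{equation}\label{vel}
\partial_\lambda(T_\lambda Y)_j(t)=2\pi i\,(T_\lambda Y)_{j+1}(t).
\end{equation}
Under shifts and zooms they transform in a triangular way:
\begin{equation}\label{triang}
(Z_\delta\sigma_aY)_j(t)=\delta^{-j-1/2}\sum_{i=0}^j\binom ji(-a)^{j-i}\big(Y_i(a+\delta t)-Y_i(a)\big).
\end{equation}

Let $\tau$ be a uniform time in $[0,1]$. Let $\mathcal I_n$ be the interval of length $4^{-n}$ in the standard partition of $[0,1]$ that contains $\tau$, and let $[z]_n$ be the dyadic square of side $2^{-n}$ that contains $z\in\C$. The symbol $H$ denotes Shannon entropy with respect to $\tau$, \emph{for a fixed curve}, and $\E$ denotes the average over the curve. Put
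$$\mathfrak f_j:=\E\,H\big(\mathcal I_1\,\big|\,L_j(\tau)\big).$$

\begin{lem}\label{fibre}
If the law of $Y_j(\tau)$ is absolutely continuous for almost every curve, then $\tau$ is a function of $L_j(\tau)$ for almost every curve.
\end{lem}
\begin{proof}
By (\ref{triang}), on an interval $[a,a+4^{-m}]$ the value of $L_j$ determines, and is determined by, the corresponding value for the curve $Z_{4^{-m}}\sigma_aY$. The latter curve has the law of $Y$. Hence $\E H(\mathcal I_{m+1}|\mathcal I_m,L_j(\tau))=\mathfrak f_j$, and the chain rule gives
\begin{equation}\label{chain}
\E H(\mathcal I_n\,|\,L_j(\tau))=n\,\mathfrak f_j .
\end{equation}
Since $[Y_j(\tau)]_n$ is a function of $L_j(\tau)$,
$$H([Y_j(\tau)]_n)\le n\log4-H(\mathcal I_n\,|\,L_j(\tau))+H([Y_j(\tau)]_n\,|\,\mathcal I_n).$$
By (\ref{parts}), on an interval $I\subset[0,1]$ the curve $Y_j$ meets $O_j((1+2^n\osc_IY)^2)$ dyadic squares of side $2^{-n}$. So the last term has bounded expectation, by (A1) and (A2). Thus
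$$\E H([Y_j(\tau)]_n)\le n(\log4-\mathfrak f_j)+O(1).$$
On the other hand, absolute continuity, Lebesgue's differentiation theorem and Fatou's lemma give $\liminf\frac1n\E H([Y_j(\tau)]_n)\ge\log4$. Therefore $\mathfrak f_j=0$. By (\ref{chain}), every $\mathcal I_n$ is then a function of $L_j(\tau)$.
\end{proof}

\subsection{Velocities along the fibres}

The following result is a restatement of \cite[Corollary 1.12]{DR} in dimension three.

\begin{theorem}[De Philippis and Rindler]\label{DR}
Let $\nu$ be a finite Borel measure on $\R^3$, and let $v_1,v_2,v_3\in L^1(\nu;\R^3)$. Assume that each distribution $\operatorname{div}(v_i\nu)$ is a finite signed measure. Then the restriction of $\nu$ to the set where $v_1,v_2,v_3$ are linearly independent is absolutely continuous with respect to Lebesgue measure.
\end{theorem}

Fix $j\ge0$. For a curve $Y$ and a bounded interval $I$, let $s$ be uniform in $I$, and consider the conditional law of $Y_{j+1}(s)\in\C\simeq\R^2$ given $L_j(s)=L_j(t)$. Let $V_I(Y,t)$ be the range of its covariance matrix. This is the real subspace of $\C$ parallel to the affine hull of the support of that law. It is defined for almost every $t\in I$. It is jointly measurable in $(Y,t)$, because the conditional moments can be computed as limits along dyadic partitions of $\C^{j+1}$.

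If $I\subset I'$, the conditional law of $s$ for $I$ is a normalized restriction of the one for $I'$. So $V_I\subset V_{I'}$ almost everywhere on $I$, and the increasing union
$$V(Y,t):=\bigcup_{M\in\N}V_{[-M,M]}(Y,t)$$
is almost everywhere unchanged if we use another exhaustion of $\R$ by intervals.

\begin{lem}\label{zero}
Almost surely, $V(Y,t)=\{0\}$ for almost every $t$.
\end{lem}
\begin{proof}
\emph{Step 1: $V$ is never a line.} By (\ref{triang}), for almost every $t$,
$$V(\sigma_aY,t)=V(Y,t+a),\qquad V(Z_4Y,t)=V(Y,4t),\qquad V(e(\theta)Y,t)=e(\theta)V(Y,t).$$
The first identity and Fubini's theorem show that $V(Y,t)=V_0(\sigma_tY)$ almost everywhere, for some measurable $V_0$. The other two become
$$V_0(Z_4Y)=V_0(Y),\qquad V_0(e(\theta)Y)=e(\theta)V_0(Y).$$
By Lemma \ref{mautner}, $V_0$ is also unchanged by rotations. So $V_0$ is $\{0\}$ or $\C$ almost surely. Moreover, the event $\{V_0=\C\}$ is invariant under $Z_4$, shifts and twists. If it has positive probability, then conditioning on it preserves admissibility. It therefore suffices to derive a contradiction from the assumption that $V_0=\C$ almost surely.

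\emph{Step 2: absolute continuity.} By twist invariance, almost every curve satisfies $V(T_\lambda Y,t)=\C$ for almost all $(\lambda,t)$. Fix such a curve and an integer $M$. Define
$$\Gamma:[0,1]\times[-M,M]\to\R\times\C,\qquad\Gamma(\lambda,t):=\big(\lambda,(T_\lambda Y)_j(t)\big),$$
and let $\nu$ be the image of Lebesgue measure under $\Gamma$. For each interval $I\subset[-M,M]$ with rational endpoints, let $v_I(x)$ be the conditional mean of $\mathbf 1_I(t)\,\partial_\lambda\Gamma(\lambda,t)$ given $\Gamma=x$. For every test function $\varphi$,
$$\int\nabla\varphi\cdot v_I\,\de\nu=\int_I\big(\varphi(\Gamma(1,t))-\varphi(\Gamma(0,t))\big)\,\de t .$$
So $\operatorname{div}(v_I\nu)$ is a finite signed measure.

Let $A_M$ be the set of $(\lambda,t)$ for which $V_{[-M,M]}(T_\lambda Y,t)=\C$. On $A_M$, the conditional covariance of $(T_\lambda Y)_{j+1}(t)$, given $\lambda$ and the first $j+1$ curves, is nondegenerate. Conditioning on $\Gamma$ alone is coarser, and the resulting covariance dominates the conditional mean of the previous one. So it too is nondegenerate, at $x=\Gamma(\lambda,t)$, for almost every $(\lambda,t)\in A_M$.

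At such a point $x$ the vectors $v_I(x)$ span $\R^3$. Indeed, a linear form that annihilates all of them vanishes on
$$\partial_\lambda\Gamma=\big(1,\ 2\pi i\,(T_\lambda Y)_{j+1}(t)\big)$$
almost surely for the conditional law given $\Gamma=x$; here we used (\ref{vel}). By nondegeneracy the form is zero.

We now apply Theorem \ref{DR} to each of the countably many triples of intervals. It shows that $\Gamma$ sends Lebesgue measure on $A_M$ to an absolutely continuous measure. The sets $A_M$ exhaust $[0,1]^2$ up to a null set, so the same is true of Lebesgue measure on $[0,1]^2$. Disintegrating over $\lambda$, we find that the law of $(T_\lambda Y)_j(\tau)$ is absolutely continuous for almost every $\lambda\in[0,1]$. By twist invariance, the law of $Y_j(\tau)$ is absolutely continuous for almost every curve.

\emph{Step 3: the contradiction.} By Lemma \ref{fibre}, $\tau$ is a function of $L_j(\tau)$. So $V_{[0,1]}=\{0\}$ almost everywhere. By (A1) and (\ref{triang}) the same holds for each interval $[-4^n/2,4^n/2]$. Hence $V=\{0\}$, contrary to our assumption.
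\end{proof}

\begin{proof}[Proof of Theorem \ref{inj}]
By Lemma \ref{zero}, for almost every curve and every $j$, the value $Y_{j+1}(\tau)$ is a function of $L_j(\tau)$. By induction, all the $Y_j(\tau)$ are functions of $Y(\tau)$. So there is a subset of $[0,1]$ of full measure on which $Y(t)=Y(t')$ implies $Y_j(t)=Y_j(t')$ for all $j$. For such a pair, integration by parts shows that $Y-Y(t)$ is orthogonal to all polynomials on the interval between $t$ and $t'$. By (A3), $t=t'$.
\end{proof}

\subsection{Multiplicity of small pieces}

From now on $K\ge2$ denotes a power of $2$. For $Y\in\mathcal C$ define
\begin{equation}\label{psi}
\psi_K(Y):=\log\left(1+K^2\int_{-1}^1e^{-K|Y(s)|}\,\de s\right)+3\log\left(1+K\sup_{|s|\le K^{-2}}|Y(s)|\right).
\end{equation}
The first term measures how many pieces of duration $K^{-2}$ pass within distance $1/K$ of the origin. The function $\psi_K$ is nonnegative and rotation invariant, and
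\begin{equation}\label{lip}
|\psi_K(Y)-\psi_K(Y')|\le4K\sup_{[-1,1]}|Y-Y'| .
\end{equation}

\begin{prop}\label{mult}
If $Y$ is admissible, then $\E\,\psi_K(Y)=o(\log K)$ as $K\to\infty$.
\end{prop}
\begin{proof}
We first show that
\begin{equation}\label{fullent}
\E H([Y(\tau)]_n)\ge n\log4-o(n).
\end{equation}
Put $\eta_k:=\E\sup_{z\in\C}H(\mathcal I_1\,|\,[Y(\tau)+z]_k)$. By Theorem \ref{inj}, for any $\epsilon>0$ the four quarters of $[0,1]$ contain compact sets of total measure greater than $1-\epsilon$ whose images are disjoint. For large $k$ no square of side $2^{-k}$ meets two of these images. Fano's inequality and bounded convergence give $\eta_k\to0$. By (A1),
$$\E H(\mathcal I_n\,|\,[Y(\tau)]_n)=\sum_{m<n}\E H(\mathcal I_{m+1}\,|\,\mathcal I_m,[Y(\tau)]_n)\le\sum_{m<n}\eta_{n-m}=o(n).$$
Since $H([Y(\tau)]_n)\ge n\log4-H(\mathcal I_n|[Y(\tau)]_n)$, this proves (\ref{fullent}).

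The second term in (\ref{psi}) has bounded expectation, by (A1) and (A2). For the first term let $2^n=2K$. For a dyadic square $D$ of side $2^{-n}$ put
$$m(D):=|\{t\in[0,1]:Y(t)\in D\}|,\qquad\tilde m(D):=\sum_{D'}e^{-2^n\dist(D,D')}m(D').$$
Then $\sum_D\tilde m(D)\le C$, an absolute constant. For $t\in[\frac14,\frac34]$ the curve $Z_{1/4}\sigma_tY$ has the law of $Y$, and its first term in (\ref{psi}) is at most $\log(1+4^n\tilde m([Y(t)]_n))$. Averaging over $t$, we see that the expectation of the first term is at most twice the expectation of
$$\sum_Dm(D)\log\big(1+4^n\tilde m(D)\big)=n\log4-H([Y(\tau)]_n)+\sum_Dm(D)\log\frac{4^{-n}+\tilde m(D)}{m(D)} .$$
Only $O(4^n(1+\osc_{[0,1]}Y)^2)$ squares have $m(D)>0$. By Jensen's inequality the last sum therefore has bounded expectation. Now apply (\ref{fullent}).
\end{proof}

\section{Dimension of Curlicues}\label{sec:dim}

Proposition \ref{mult} concerns a fixed ratio of scales. The following deterministic lemma combines such information across all scales.

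\subsection{A covering lemma}

Let $X\in\mathcal C$ and let $J$ be an interval of length $\ell$. Put $\delta_n:=\ell K^{-2n}$, and let $\mathcal J_n$ be the partition of $J$ into intervals of length $\delta_n$. For $I\in\mathcal J_n$, $n\ge1$, define
$$u(I):=\frac1{|I|}\int_I\psi_K(Z_{\delta_{n-1}}\sigma_tX)\,\de t .$$
Let $W(I)$ be the sum of $u$ over $I$ and its ancestors in $\mathcal J_1,\ldots,\mathcal J_{n-1}$.

\begin{lem}\label{cover}
There is an absolute constant $C_0>1$ such that, for every $Q\subset\C$ with $\diam Q\le\delta_n^{1/2}$,
$$\sum_{I\in\mathcal J_n:\ X(I)\cap Q\ne\emptyset}e^{-W(I)}\le C_0^{\,n}.$$
\end{lem}
\begin{proof}
Let $1\le m\le n$ and $I_0\in\mathcal J_{m-1}$. It suffices to show that $\sum e^{-u(I)}\le C_0$, where the sum is over the children $I$ of $I_0$ whose images meet $Q$.

Put $r:=\delta_m^{1/2}$ and tile the plane by squares of side $r$. Let $t$ lie in such a child, and let $D$ be the square containing $X(t)$. The integral in (\ref{psi}) includes all the times in $I_0\cap X^{-1}(D)$, and the supremum includes all the times in the child. Therefore
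$$\exp\big(-\psi_K(Z_{\delta_{m-1}}\sigma_tX)\big)\le\frac{e^2\,\delta_m}{|I_0\cap X^{-1}(D)|}\left(1+\frac{\dist(D,Q)}r\right)^{-3}.$$
By Jensen's inequality, $e^{-u(I)}$ is at most the mean of the left side over $I$. Summing over the children and grouping the times according to $D$, we get
$$\sum e^{-u(I)}\le e^2\sum_D\left(1+\frac{\dist(D,Q)}r\right)^{-3}.$$
This is bounded by an absolute constant, because $\diam Q\le r$.
\end{proof}

\subsection{Hausdorff dimension of the limiting curves}\label{sec:haus}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Put
$$\Psi_K(Y):=K^2\int_{|s|\le K^{-2}}\psi_K(\sigma_sY)\,\de s,$$
and let $\mathcal G$ be the set of $Y\in\mathcal C$ such that
$$\liminf_{K\to\infty}\ \frac1{\log K}\ \limsup_{n\to\infty}\ \frac1n\sum_{m<n}\Psi_K(Z_{K^{-2m}}Y)=0 .$$
By Proposition \ref{mult}, $\E\Psi_K(\Theta)=2\,\E\psi_K(\Theta)=o(\log K)$. Birkhoff's theorem for the map $Z_{K^{-2}}$ and Fatou's lemma in $K$ show that $\Theta\in\mathcal G$ almost surely.

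The set $\mathcal G$ is invariant under rotations. It is also invariant under twists. Indeed, by (\ref{parts}), $Z_\delta T_\lambda Y-Z_\delta Y=O(\delta^{1/2})$ on $[-2,2]$ as $\delta\to0$, and we may apply (\ref{lip}). So Lemma \ref{compare} gives $\sigma_a\gamma\in\mathcal G$ almost surely, for uniform $a$. In both cases $X=\gamma$ and $X=\Theta$, the set
$$G:=\{t\in[0,1]:\ \sigma_tX\in\mathcal G\}$$
therefore has full measure almost surely.

Take $J=[0,1]$ in Lemma \ref{cover}. If $t\in I\in\mathcal J_n$, then $u(I)\le\Psi_K(Z_{\delta_{n-1}}\sigma_tX)$. Fix $\epsilon>0$. It follows that $G$ is covered by the countably many sets
$$G_{K,n_0}:=\{t:\ W(I)+n\log C_0\le\epsilon n\log K\mbox{ whenever }n\ge n_0\mbox{ and }t\in I\in\mathcal J_n\}.$$
Lemma \ref{cover} now gives, for $n\ge n_0$:
\begin{equation}\label{few}
\mbox{if }\diam Q\le K^{-n},\mbox{ then }G_{K,n_0}\cap X^{-1}(Q)\mbox{ meets at most }K^{\epsilon n}\mbox{ intervals of }\mathcal J_n .
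\end{equation}
These intervals have length $K^{-2n}$. Let $E\subset G$. By (\ref{few}), a cover of $X(E)$ by small sets $Q_i$ yields a cover of $E\cap G_{K,n_0}$ by intervals $I$ with
$$\sum|I|^{(s+\epsilon)/2}\le K^s\sum_i(\diam Q_i)^s\qquad(s>0).$$
Hence $2\dim E\le\dim X(E)+\epsilon$, and $\epsilon$ is arbitrary.

The opposite inequality follows from H\"older continuity of every order less than $\frac12$. For $\Theta$ this is fact (a). It passes to $\gamma$ by Lemma \ref{compare}, since twists preserve local H\"older classes. Finally, $G$ meets every interval in a set of dimension $1$, so every arc has dimension $2$.
\end{proof}

\subsection{The range of a Weyl sum}

\begin{proof}[Proof of the first part of Theorem \ref{range}]
Since $R_N\le N+1$, it is enough to show that $\liminf\E\log R_N/\log N\ge1$. Fix $\varepsilon$ and use the notation of Section \ref{sec:tangent}. Pass to a subsequence along which this lower limit is attained and $Y_N$ converges to an admissible curve $Y$. For each $K$ we have $\E\psi_K(Y_N)\to\E\psi_K(Y)$, by (\ref{lip}) and the moment bound of Lemma \ref{moments}.

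Let $K=2^k$, let $h_0$ be the largest element of $\mathcal H_N$, and put
$$\Lambda:=\#\mathcal H_N\sim(1-2\varepsilon)\frac{\log N}{\log4},\qquad n:=\lfloor\Lambda/k\rfloor-1 .$$
For $0\le i<k$, cut $[N/2,N]$ into intervals $J$ of length $4^{-i}h_0$. We apply Lemma \ref{cover} to $X=S$ on each $J$. The scales $\delta_0,\ldots,\delta_n$ all belong to $\mathcal H_N$, and $\delta_n\ge2$ for large $N$.

The polygon $S([0,N])$ is covered by $9R_N$ unit squares. Summing the lemma over these squares gives
$$\sum_{I\in\mathcal J_n}e^{-W(I)}\le9R_NC_0^{\,n}.$$
The sum has $K^{2n}$ terms, so Jensen's inequality yields
$$\log(9R_N)\ge n(2\log K-\log C_0)-\sum_{m<n}\frac1{|J|}\int_J\psi_K(Z_{\delta_m}\sigma_tS)\,\de t .$$
Now average over $J$, $i$ and $\alpha$. As $i$ and $m$ vary, each scale in $\mathcal H_N$ occurs at most once. Thus
$$\E\log(9R_N)\ge n(2\log K-\log C_0)-\frac\Lambda k\,\E\psi_K(Y_N),$$
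and therefore
$$\liminf\frac{\E\log R_N}{\log N}\ge(1-2\varepsilon)\left(1-\frac{\log C_0+\E\psi_K(Y)}{2\log K}\right).$$
Let $K\to\infty$, using Proposition \ref{mult}, and then let $\varepsilon\to0$.
\end{proof}

\section{Area of the Limiting Curves}\label{sec:area}

We shall see that a curve of positive area would spend only a finite expected time in a disc. The following estimate excludes this.

\begin{lem}\label{small}
There is $c>0$ such that $\PP(|\Theta(1)|\le r)\ge cr^2$ for $0<r\le1$.
\end{lem}
\begin{proof}
The function $F_0(a,b):=\int_0^1e(as^2+bs)\,\de s$ vanishes at $(0,1)$. There $\partial_bF_0=1$ and $\partial_aF_0=1+i/\pi$, so the zero is nondegenerate. Choose a disc $B$ centered at $(0,1)$, of radius at most $\frac14$, such that $F_0$ has no zeros on $\partial B$ and has nonzero winding number there.

Let $R$ be a large constant. Consider the triples $(q,p,p')$ with $q$ odd, $N/R\le q\le2N/R$, $0\le p,p'<q$ and $\gcd(p,q)=1$. There are $\gg(N/R)^3$ of them. The complete Gauss sum $\sum_{n<q}e((pn^2+p'n)/q)$ has modulus $\sqrt q$, and its partial sums are $O(\sqrt q)$ by \cite[Theorem 6]{FJK}. Hence, for some $\zeta$ of modulus one and all $t\in[0,1]$,
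$$U(t):=\frac1{\sqrt N}\int_0^{tN}e\left(\frac{p\lfloor x\rfloor^2+p'\lfloor x\rfloor}q\right)\de x=\zeta\sqrt{N/q}\,\big(t+O(1/R)\big).$$
Put $F(a,b):=\int_0^1e(as^2+bs)\,\de U(s)$. Integration by parts gives $F=\zeta\sqrt{N/q}\,(F_0+O(1/R))$ on the doubled disc $2B$, and shows that $F$ has Lipschitz constant $O(\sqrt R)$ there. For large $R$, the winding number forces $F$ to have a zero in $B$. So $|F|\le r/2$ on a subset of $2B$ of area $\gg r^2/R$.

For $\alpha/2=p/q+a/N^2$ and $\beta=p'/q+b/N$ we have $|\Theta_N(1)|=|F(a,b)|+O(N^{-1/2})$. When $R$ is large, these sets of parameters are disjoint modulo $1$ for different triples. Each contributes a probability $\gg N^{-3}r^2/R$ to the event $|\Theta_N(1)|\le r$, once $N$ is large. This event therefore has probability $\gg r^2/R^4$. Since a closed disc is a closed set, the bound passes to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
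Let $A(I):=|\Theta(I)|$. By (A2) and invariance under shifts and zooms, $\E A(I)=|I|\,\E A([0,1])<\infty$. Since $A$ is subadditive and its expectation is additive, $A$ is almost surely additive on intervals with rational endpoints. In other words, the images of non-overlapping intervals meet in sets of zero area.

By the mean ergodic theorem for $\sigma_1$, we have $\E|A([0,n])-A([n,2n])|=o(n)$. By scaling, this quantity equals $n\,\E|A([0,1])-A([1,2])|$. So adjacent intervals of equal length have images of equal area, and $A(I)=\kappa|I|$ with $\kappa=A([0,1])$. The variable $\kappa$ is invariant under all zooms, so it is constant by Section \ref{sec:theta}.

Suppose that $\kappa>0$. The open set $\{t:|\Theta(t)|<2\}$ is a union of non-overlapping dyadic intervals whose images lie in a disc of radius $2$. So it has measure at most $4\pi/\kappa$. But by Lemma \ref{small} its expected measure is at least
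$$\int_1^\infty\PP\big(|\Theta(1)|\le t^{-1/2}\big)\,\de t\ge\int_1^\infty\frac{c}{t}\,\de t=\infty .$$
Hence $\kappa=0$, which is the assertion for $\Theta$.

To treat $\gamma$, cut $[-1,1]$ into intervals $I$ of length $1/n$. Let $A_n(Y)$ be the sum, over these $I$, of the area of the closed neighborhood of $Y(I)$ of radius $n^{-1/2}\osc_IY$. By scaling, $\E A_n(\Theta)$ is twice the expected area of the neighborhood of $\Theta([0,1])$ of radius $n^{-1/2}\osc_{[0,1]}\Theta$. This tends to $0$ by dominated convergence. So $\liminf A_n(\Theta)=0$ almost surely.

By (\ref{parts}), for each $\lambda$ and all large $n$, each set $T_\lambda Y(I)$ is contained in an isometric copy of the corresponding neighborhood of $Y(I)$. So, almost surely, $T_\lambda\Theta([-1,1])$ has zero area for \emph{all} $\lambda$ at once. By Lemma \ref{compare}, $\sigma_a\gamma([-1,1])$ has zero area almost surely, and hence so does $\gamma([0,1])$.
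\end{proof}

The second part of Theorem \ref{range} follows. For fixed $\rho>0$ and large $N$, the ratio $R_N/N$ for the theta sum is at most the area of the closed $\rho$-neighborhood of $\gamma_{\alpha,N}([0,1])$. This area is an upper semicontinuous function of the curve, and for the limiting curlicue it tends to $0$ with $\rho$. It remains to note that $\mu_R$ is equivalent to Lebesgue measure, and that the sums with $\alpha$ and $-\alpha$ are complex conjugate.

\section{Absolute Continuity of the Curlicue Measure}\label{sec:ac}

Here we use the covering property (\ref{few}) to find many times that $\gamma$ keeps well apart. The corresponding points move along arcs under twisting, and we show that these arcs sweep out an absolutely continuous measure.

\begin{lem}\label{sep}
Almost surely, every Borel set $E\subset[0,1]$ of positive measure has a subset $E'$, carrying a nonzero finite measure $\omega$, such that
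$$|\gamma(t)-\gamma(t')|\ge|t-t'|^{3/4}\quad(t,t'\in E'),\qquad\iint|t-t'|^{-3/4}\,\de\omega(t)\,\de\omega(t')<\infty .$$
\end{lem}
\begin{proof}
Fix a curve for which $|G|=1$, and take $\epsilon=1/20$ in Section \ref{sec:haus}. We may assume that $E$ is a compact subset of some $G_{K,n_0}$ and contains no dyadic rational.

We use fractal percolation, as in Kahane and Peyri\`ere \cite{KP}. Keep each interval of each partition $\mathcal J_n$ independently with probability $p=K^{-1/5}$. Let $E_n$ be the part of $E$ lying in intervals of $\mathcal J_n$ that are kept together with all their ancestors. The measures $p^{-n}\mathbf 1_{E_n}\de t$ form a martingale whose two-point densities are at most $|t-t'|^{-1/10}$. So they converge to a measure $\omega$ on $\bigcap E_n$ with mean $\mathbf 1_E\,\de t$. Its energy of order $\frac34$ has finite expectation, because $\frac34+\frac1{10}<1$.

Call $t$ \emph{bad at level $m$} if some $t'\in\bigcap E_n$ satisfies
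$$K^{-2m}<|t-t'|\le K^{-2m+2},\qquad|\gamma(t)-\gamma(t')|<|t-t'|^{3/4}.$$
Put $n=\lfloor3m/2\rfloor-3$ and let $m$ be large. By (\ref{few}), such a $t'$ lies in one of at most $K^{n/20}$ intervals of $\mathcal J_n$, which depend only on $t$ and the curve. An interval containing such a $t'$ shares no ancestor with $t$ at level $m$ or deeper. Given that all the intervals containing $t$ are kept, it therefore survives with probability at most $p^{n-m}$. So the expected $\omega$-measure of the set of points that are bad at level $m$ is
$$O_K\big(K^{3m/40-m/10}\big),$$
which is summable in $m$.

Hence, for some outcome of the percolation, $\omega$ is nonzero, has finite energy, and $\omega$-almost every point is bad at only finitely many levels. Choose $m_0$ and an interval of length less than $K^{-2m_0}$ in which the points of $\bigcap E_n$ that are not bad at any level $m\ge m_0$ have positive $\omega$-measure. Let $E'$ be this set of points and restrict $\omega$ to it.
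\end{proof}

\begin{proof}[Proof of Theorem \ref{ac}]
By the scaling property of the curlicue measures \cite{Ce}, $t^{-1/2}\gamma(t)$ has the law $\mathrm P^{(1)}_1$ for every $t\in(0,1]$. Translating $\alpha$ by $2\lambda/N^2$ changes $\mu_R$ by $o(1)$ in total variation. So the law of $\gamma$ is invariant under the quadratic twist $\de\gamma\mapsto e(\lambda s^2)\,\de\gamma$. Thus each of the variables
$$X_t(\lambda):=t^{-1/2}\int_0^te(\lambda s^2)\,\de\gamma(s),\qquad\lambda\in\R,\ \ \tfrac12\le t\le1,$$
has the law $\mathrm P^{(1)}_1$.

Suppose that $\mathrm P^{(1)}_1(\Sigma)>0$ for a Borel set $\Sigma$ of zero area. Then we can fix a curve $\gamma$ that satisfies Lemma \ref{sep} and for which
$$\mathcal A:=\{(\lambda,t)\in(0,1)\times(\tfrac12,1):\ X_t(\lambda)\in\Sigma\}$$
has positive measure. By Lemma \ref{sep}, this curve is not constant on any interval.

\emph{Nondegeneracy.} Put $g_t(\lambda):=e(-\lambda t^2)X_t'(\lambda)$. For each $t$, the real-analytic function $\operatorname{Im}(g_t'\,\overline{g_t})$ is not identically zero. Otherwise $g_t$ would be a constant multiple of a real function, and its spectrum would be symmetric about $0$. But this spectrum lies in $[-t^2,0]$. It would thus be contained in $\{0\}$, and $\gamma$ would be constant on $(0,t)$.

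So the open set where $\operatorname{Im}(g_t'\,\overline{g_t})\ne0$ has full measure. Choose a point of it all of whose neighborhoods meet $\mathcal A$ in positive measure. Take a small rectangle $\Lambda\times J$ around this point, with $J$ small in terms of $\Lambda$. For $t\in J$, the arcs $\lambda\mapsto X_t(\lambda)$, $\lambda\in2\Lambda$, are then embedded, have speed bounded below, and have tubular neighborhoods of uniform size. Moreover, $|(\arg g_t)'|$ is bounded below on $\Lambda$.

Let $E$ be the set of $t\in J$ such that $\{\lambda\in\Lambda:(\lambda,t)\in\mathcal A\}$ has positive measure. Take $E'$ and $\omega$ from Lemma \ref{sep}, and let $\nu$ be the image of $\de\lambda|_\Lambda\otimes\omega$ under $(\lambda,t)\mapsto X_t(\lambda)$. Then $\nu(\Sigma)>0$. We shall obtain a contradiction by showing that $\nu$ is absolutely continuous.

\emph{Transversality.} Let $t\ne t'$ be in $E'$ and put $z:=\gamma(t')-\gamma(t)$. Then $|t-t'|\le|z|^{4/3}$, and $|z|$ is as small as we wish if $J$ is small. By (\ref{parts}),
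$$X_{t'}(\lambda)-X_t(\lambda)=t^{-1/2}e(\lambda t^2)\,z+O(|z|^{4/3})\qquad\mbox{in }C^2(\Lambda).$$
Let $d(\lambda)$ be the signed distance from $X_{t'}(\lambda)$ to the arc $X_t$. The unit tangent of that arc is $e(\lambda t^2)g_t/|g_t|$. So Taylor's formula gives
$$d(\lambda)=t^{-1/2}|z|\,\sin\big(\arg z-\arg g_t(\lambda)\big)+O(|z|^{4/3})\qquad\mbox{in }C^2(\Lambda).$$
Hence $|d|+|d'|\gg|z|$ and $|d''|\ll|z|$ on $\Lambda$. It follows that $\{\lambda\in\Lambda:|d(\lambda)|<r\}$ has measure $O(r/|z|)$. Also, a disc of radius $r$ contains $X_t(\lambda')$ only for a set of $\lambda'\in\Lambda$ of measure $O(r)$. Therefore
$$(\nu\otimes\nu)\{(x,x'):|x-x'|<r\}\ll r^2\iint\frac{\de\omega(t)\,\de\omega(t')}{|\gamma(t)-\gamma(t')|}\le r^2\iint\frac{\de\omega(t)\,\de\omega(t')}{|t-t'|^{3/4}}\ll r^2 .$$
By Fatou's lemma, the lower density of $\nu$ is finite $\nu$-almost everywhere. So $\nu$ is absolutely continuous \cite[Theorem 2.12]{Mat}, which is the desired contradiction.

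Thus $\mathrm P^{(1)}_1$ is absolutely continuous, and so is every $\mathrm P^{(1)}_t$ by scaling. The last assertion of the theorem follows from weak convergence.
\end{proof}

\end{document}
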